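\documentclass[notitlepage,11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\newtheorem{satz}{Theorem}[section]
\newtheorem{defi}[satz]{Definition}
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newtheorem{ver}[satz]{Conjecture}
{\theorembodyfont{\rmfamily}
\newtheorem{bem}[satz]{Remark}
\newtheorem{bei}[satz]{Example}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{An indivisible root without a cellular normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kac conjectured that the indecomposable representations of a quiver with fixed dimension vector fall into affine cells. Kinser and Weist made this precise by asking for cells which are affine subspaces of the representation space. We disprove their conjecture for an indivisible root of an acyclic quiver with three vertices: there is not a single cell of the expected dimension. For dimension vectors in which every arrow has an end of dimension one, a class containing the counterexample, we prove that the Kac polynomial at one is a lower bound for the number of tree modules. If moreover the quiver is a tree, the conjectured cells exist.
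\end{abstract}

\section{Introduction}
\noindent When the number of points of a variety over finite fields is a polynomial with non-negative coefficients, one usually looks for a decomposition into affine spaces which explains it. The absolutely indecomposable representations of a quiver with dimension vector $\alpha$ are counted by a polynomial $a_\alpha(q)$, see \cite{kac}. Its coefficients are non-negative by \cite{cbvdb} for indivisible $\alpha$ and by \cite{hlrv} in general. Kac conjectured in \cite{kac} that they count the cells in a decomposition of the set of isomorphism classes of indecomposables. This set is not a variety, so one has to say what a cell is. Kinser and Weist \cite{kw} take a cell to be an affine subspace of the representation space which consists of pairwise non-isomorphic indecomposables. They conjecture that every root has a normal form made up of such cells, each containing a tree module, and they construct such normal forms for certain roots.

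For divisible roots there is an evident difficulty: Brauer classes often prevent the existence of universal families, see \cite{rs}. This difficulty is absent for indivisible roots, and these are our subject. We show that the conjecture fails for them as well. Consider the quiver with $m$ arrows from a first to a second vertex and $m$ arrows from the second to a third one. For $r\geq 3$ and $m\geq 2r+1$ we prove that the root $\alpha=(1,2m-r,1)$ has no cell of dimension $\deg a_\alpha$. The smallest instance is $(1,11,1)$ with $m=7$.

The general indecomposable of this dimension does have a linear normal form. The obstruction is located where the endomorphism ring jumps. A cell of maximal dimension would identify a projective bundle with its dual there, and their tangent bundles do not allow this. A projective bundle and its dual are exchanged in the same way in Mukai's elementary transformation \cite{muk}. Our theorem concerns cells in the sense of \cite{kw}. It does not exclude every reading of Kac's original formulation, and we say in the last section what remains.

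The conjecture has a numerical consequence, which Kinser asked about in \cite{kin}: there should be at least $a_\alpha(1)$ indecomposable tree modules of dimension $\alpha$. Franzen and Weist \cite{fw} study this by means of the universal cover. For dimension vectors with all entries equal to one, the Kac polynomial and the cells are described by spanning trees, see \cite{amr}. We extend this description to dimension vectors in which every arrow has an end of dimension one. It follows that Kinser's inequality holds for our counterexample although the cells do not exist.

We proceed as follows. The second section fixes the notation, states the conjecture and lists the geometric facts we use.

In the third section we classify the indecomposables of dimension $(1,2m-r,1)$ and prove that there is no cell of maximal dimension. The main step shows that, on such a cell, the composition of the arrows is a product of two matrices with entries of degree at most one.

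The fourth section gives a normal form for dimension vectors in which every arrow has an end of dimension one. It reduces the classification to that of the orbits of a torus.

The last section draws the consequences for the conjecture, for the Kac polynomial at one and for quivers which are trees. It ends with some open questions.

\section{Generalities}
\noindent Let $Q=(Q_0,Q_1)$ be a finite quiver and $k$ a field. For $\alpha\in\mathbb{N}Q_0$, the representations of dimension $\alpha$ form the vector space
\[R_\alpha(Q)=\bigoplus_{\rho:\nu\to\nu'}\Hom(k^{\alpha_\nu},k^{\alpha_{\nu'}}),\]
and their isomorphism classes are the orbits of $\prod_\nu GL_{\alpha_\nu}$. We put
\[p(\alpha)=1-\sum_{\nu\in Q_0}\alpha_\nu^2+\sum_{\rho:\nu\to\nu'}\alpha_\nu\alpha_{\nu'}.\]
We call $\alpha$ a root if it is the dimension vector of an absolutely indecomposable representation, and indivisible if its entries are coprime. By \cite{kac}, the number $a_\alpha(q)$ of isomorphism classes of absolutely indecomposable representations over $\mathbb{F}_q$ is a polynomial in $q$. For a root it is monic of degree $p(\alpha)$.

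The coefficient quiver of a point of $R_\alpha(Q)$ has the basis vectors as vertices and one arrow for each non-zero matrix entry. A representation is a tree module if it is isomorphic to a point whose coefficient quiver is a tree, see \cite{rin}.

\begin{defi}\label{cell}
A cell is an affine subspace $Y\subseteq R_\alpha(Q)$ whose points are indecomposable and pairwise non-isomorphic. A cellular normal form is a finite set of cells such that every indecomposable of dimension $\alpha$ is isomorphic to a point of exactly one of them. It is a cellular tree normal form if each cell contains a tree module.
\end{defi}

\begin{ver}[Kinser--Weist \cite{kw}]\label{conj}
Every root admits a cellular tree normal form.
\end{ver}

We use three standard facts about complex varieties.
\begin{enumerate}
\item[(F1)] Let $f$ be a morphism between smooth irreducible varieties of equal dimension. If $f$ is injective, or if it is \'etale and birational, then it is an open immersion. This is a form of Zariski's Main Theorem.
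\item[(F2)] On a smooth variety, a map between vector bundles of equal rank which is bijective outside a closed subset of codimension at least two is bijective everywhere. Indeed, its determinant vanishes on a divisor or nowhere.
\item[(F3)] An open subset of $\PP^N$ isomorphic to $\mathbb{A}^N$ is the complement of a hyperplane. Indeed, the complement of an affine open subset is a hypersurface. Here it is irreducible because all units are constant, and it has degree one because the Picard group vanishes.
\end{enumerate}

\section{A root without a cell of maximal dimension}\label{neg}
\noindent In this section $k=\C$. Let $Q(m)$ be the quiver with vertices $1,2,3$, with $m$ arrows $1\to 2$ and with $m$ arrows $2\to 3$. We fix
\[r\geq 3,\qquad m\geq 2r+1,\qquad \alpha=(1,2m-r,1).\]
Then $p:=p(\alpha)=r(2m-r)-1$.

\subsection{The indecomposable representations}
\noindent Let $V=\C^{2m-r}$. A representation of dimension $\alpha$ is a pair of linear maps
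\[\C^m\xrightarrow{\;A\;}V\xrightarrow{\;B\;}\C^m.\]
The pairs isomorphic to $(A,B)$ are the $(\sigma gA,\tau Bg^{-1})$ with $g\in GL(V)$ and $\sigma,\tau\in\C^\ast$. We write
\[c=BA,\qquad u=\dim\ker A,\qquad w=m-\rk B.\]

\begin{lem}\label{class}
The pair $(A,B)$ is indecomposable if and only if $c\neq0$ and $\ker B\subseteq\im A$. In this case $\rk c=r-u-w$, and the isomorphism class is determined by $[c]\in\PP(\Mat_{m\times m})$, $\ker A$ and $\im B$.
\end{lem}
{\it Proof.} A vector in $\ker B\setminus\im A$ spans a simple direct summand. If $\ker B\subseteq\im A$ and $c=0$, then $\im A=\ker B$, and a complement of this subspace gives a decomposition separating the vertices $1$ and $3$. Conversely, if $c\neq 0$, these two vertices belong to the same indecomposable summand. A complement of that summand lies in $\ker B$ and meets $\im A$ trivially, so it vanishes if $\ker B\subseteq\im A$.

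For an indecomposable we get $\rk c=\rk A-\dim\ker B=r-u-w$. Moreover $B^{-1}(\im c)=\im A$. Therefore $V$ is the direct sum of $\im A\cong\C^m/\ker A$, on which $B$ is given by $c$, and of a subspace which $B$ maps isomorphically onto any chosen complement of $\im c$ in $\im B$. This gives the last claim.\qed

Let $\Sigma_s\subset\PP(\Mat_{m\times m})$ be the variety of matrices of rank $s$. It is smooth and irreducible of dimension $s(2m-s)-1$. For $s=r-u-w\geq 1$, the triples in the lemma lie in the variety
\[N_{u,w}=\{([c],L',L)\mid [c]\in\Sigma_s,\ L'\subseteq\ker c,\ \dim L'=u,\ L\supseteq\im c,\ \dim L=m-w\}.\]
This is a bundle over $\Sigma_s$ with fibre $\Gr_u(\C^{m-s})\times\Gr_w(\C^{m-s})$. Hence
\begin{equation}\label{dim}
\dim N_{u,w}=p-(u+w)(m-r)-u^2-w^2.
\end{equation}
Every point of $N_{0,0}=\Sigma_r$ occurs. To see this, take $V=\C^m\oplus\C^{m-r}$, let $A$ be the inclusion of the first summand, and let $B$ be $c$ on the first summand and an isomorphism onto a complement of $\im c$ on the second. In particular, $\alpha$ is a root.

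Our aim is the following theorem.

\begin{satz}\label{main}
The space $R_\alpha(Q(m))$ contains no cell of dimension $p$.
\end{satz}

For the rest of the section we assume that $Y$ is such a cell. The entries of $A(t)$ and $B(t)$ have degree at most one in $t\in Y$, so those of $c(t)$ have degree at most two. Let $Y_{u,w}\subseteq Y$ be the locally closed subset with given $u$ and $w$. By Lemma \ref{class} we have injective morphisms
\[f_{u,w}:Y_{u,w}\to N_{u,w}.\]
By (\ref{dim}) the closed subset
\[Z=\{t\in Y\mid\rk c(t)<r\}\]
has codimension at least two. On its complement $A$ is injective and $B$ is surjective, and $t\mapsto[c(t)]$ is an injective and dominant map $Y\setminus Z\to\Sigma_r$.

\subsection{Factorising the composition}
\noindent We first show that the degree bound forces $c$ to factorise.

\begin{lem}\label{factor}
We have $c=xy$ for an $m\times r$ matrix $x$ and an $r\times m$ matrix $y$ whose entries are polynomials of degree at most one on $Y$.
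\end{lem}
{\it Proof.} The matrix $\Lambda^rc$ has rank one over the function field $\C(Y)$. Since $\C[Y]$ is factorial, its entries can be written as $\pi_I\kappa_J$ with polynomials $\pi_I,\kappa_J$, indexed by the $r$-element subsets of $\{1,\ldots,m\}$. Let $\deg\pi$ and $\deg\kappa$ be the largest degrees occurring. Then $\deg\pi+\deg\kappa\leq 2r$. For $t\notin Z$, the $\pi_I(t)$ are Pl\"ucker coordinates of $\im c(t)$.

The map $t\mapsto\im c(t)$ to $\Gr_r(\C^m)$ is dominant, so its differential is surjective at some point of $Y\setminus Z$. Take this point as the origin of $Y$. After a base change in the target $\C^m$ and a rescaling of $\pi$, we may assume that $\im c(0)$ is spanned by the first $r$ basis vectors and that $\pi_{\{1,\ldots,r\}}(0)=1$. Near the origin, $\im c(t)$ is the graph of an $(m-r)\times r$ matrix
\[\varphi(t)+\text{terms of order at least two},\]
where the entries of $\varphi$ are linearly independent linear forms. Index the rows of $\varphi$ by $r+1,\ldots,m$. For an $r$-element set $J$ of rows let $\varphi_J$ be the corresponding square submatrix. Then
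\[\pi_J=\det\varphi_J+\text{terms of order at least }r+1.\]
Thus $\deg\pi\geq r$. The same argument for the row space of $c$ gives $\deg\kappa\geq r$. It follows that $\deg\pi=r$ and that $\pi_J=\det\varphi_J$ for all these $J$.

Consequently, over $\C(Y)$, the projection to the last $m-r$ coordinates maps $\im c$ isomorphically onto the column space of $\varphi$. Let $x$ be the $m\times r$ matrix whose columns are the preimages of the columns of $\varphi$. Its last $m-r$ rows form $\varphi$, and its maximal minors are the $\pi_I$. By Cramer's rule its $i$-th row, for $i\leq r$, satisfies
\[\det\varphi_J\cdot x_i=\sum_{j\in J}\pm\,\pi_{(J\setminus\{j\})\cup\{i\}}\,\varphi_j,\]
where $\varphi_j$ is the $j$-th row of $\varphi$. The right hand side is a polynomial of degree at most $r+1$. The determinants $\det\varphi_J$ are irreducible of degree $r$ and pairwise non-proportional, and there are at least two of them because $m-r>r$. Hence $x_i$ is a polynomial of degree at most one.

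Now write $c=xy$ over $\C(Y)$. For every $J$ the matrix $\varphi_Jy$ consists of rows of $c$, so $\det\varphi_J\cdot y$ is polynomial. As before it follows that $y$ is polynomial. Finally, $\varphi$ is homogeneous of degree one and injective over $\C(Y)$. Therefore $1+\deg y=\deg(\varphi y)\leq 2$.\qed

The group $H=GL_r\times\C^\ast$ acts on $\Mat_{m\times r}\times\Mat_{r\times m}$ by $(g,\sigma)\cdot(\xi,\eta)=(\xi g^{-1},\sigma g\eta)$.

\begin{lem}\label{open}
\begin{enumerate}
\item The map
\[\Theta:H\times Y\to\Mat_{m\times r}\times\Mat_{r\times m},\qquad(h,t)\mapsto h\cdot(x(t),y(t)),\]
is an open immersion.
\item One of the matrices $x$ and $y$ has rank $r$ at every point of $Y$.
\end{enumerate}
\end{lem}
{\it Proof.} Both sides have dimension $2mr$. For $t\notin Z$, the point $\Theta(h,t)$ determines $[c(t)]$ and hence $t$. It then determines $h$, because $x(t)$ and $y(t)$ have rank $r$. By (F1) the map $\Theta$ is an open immersion on $H\times(Y\setminus Z)$. By (F2), applied to its differential, it is \'etale everywhere. Now (F1) gives the first part.

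Let $\Omega$ be the image of $\Theta$ and let $\mathrm{pr}:\Omega\to Y$ be the projection. Its fibres are the $H$-orbits. Suppose that $x$ and $y$ each drop rank somewhere, and put $\delta_\varepsilon=\mathrm{diag}(1,\ldots,1,\varepsilon)$. Since $\Omega$ is open and $H$-stable, each of the conditions
\[(\xi\delta_0,\eta)\in\Omega,\qquad(\xi,\delta_0\eta)\in\Omega\]
holds on a non-empty open set of pairs $(\xi,\eta)$. Choose a pair which satisfies both and has $\rk\xi=r$. For $\varepsilon\neq0$ the points $(\xi\delta_\varepsilon,\eta)$ and $(\xi,\delta_\varepsilon\eta)$ lie in one orbit. By continuity $\mathrm{pr}(\xi\delta_0,\eta)=\mathrm{pr}(\xi,\delta_0\eta)$, so these two points lie in one orbit as well. This is impossible because $\rk\xi\delta_0<\rk\xi$.\qed

The involution $(A,B)\mapsto(B^T,A^T)$ takes cells to cells and replaces $c=xy$ by $y^Tx^T$. Thus we may assume from now on that $x$ has rank $r$ everywhere. Then $\Pi(t):=\im x(t)$ is a subbundle of rank $r$ of the trivial bundle $\C^m$ on $Y$, and it contains $\im c(t)$. Let
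\[\tilde\Sigma=\{([c],\Pi)\mid\Pi\in\Gr_r(\C^m),\ \im c\subseteq\Pi\}.\]
This is a projective bundle over the Grassmannian, of total dimension $p$.

\begin{kor}\label{chart}
\begin{enumerate}
\item The map $\iota:Y\to\tilde\Sigma$, $t\mapsto([c(t)],\Pi(t))$, is an open immersion.
\item Let $\Pi_0$ be a value of $\Pi$. Then $\iota$ identifies $Y_0=\{t\mid\Pi(t)=\Pi_0\}$ with the complement of a hyperplane in $\PP(\Hom(\C^m,\Pi_0))$.
\end{enumerate}
\end{kor}
{\it Proof.} If $\iota(t)=\iota(t')$, then $x(t')=x(t)g^{-1}$ and $c(t')=\sigma c(t)$ for some $(g,\sigma)\in H$. This forces $y(t')=\sigma gy(t)$, so $t=t'$ by Lemma \ref{open}. The first part follows from (F1). Hence $Y_0$ is open in $\PP(\Hom(\C^m,\Pi_0))$. On the other hand, $Y_0$ is defined by the condition $\im x(t)\subseteq\Pi_0$. By Lemma \ref{factor} it is an affine subspace of $Y$, and (F3) applies.\qed

\subsection{The locus of corank one}
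\noindent Fix $\Pi_0$ as in the corollary and define
\[Z_1=\{t\in Y\mid\rk c(t)=r-1\},\qquad R=Z_1\cap Y_0.\]
The maps of rank $r-1$ span $\Hom(\C^m,\Pi_0)$, so $R$ is not empty. By means of $\iota$, the variety $Z_1$ is an open subset of the bundle over $\Sigma_{r-1}$ whose fibre at $[c]$ consists of the lines in $\C^m/\im c$. In particular, it is smooth and irreducible. It carries the line bundle
\[K=\Pi/\im c.\]
We determine the order of $K|_R$ in two ways.

\begin{lem}\label{trans}
For $t\in Z_1$ the map $A(t)$ is injective, and $\im B(t)$ is a hyperplane which contains $\im c(t)$ but not $\Pi(t)$.
\end{lem}
{\it Proof.} We have $u+w=1$ at $t$. Suppose that $u=1$, so that $B$ is surjective near $t$. Then $B^{-1}(\Pi)$ is a vector bundle of rank $m$ near $t$, and $A$ maps $\C^m$ into it. This map is bijective outside $Z$. By (F2) it is bijective at $t$, which contradicts $u=1$.

Thus $w=1$ and $A$ is injective near $t$. There $B$ induces a map $V/\im A\to\C^m/\Pi$ between bundles of rank $m-r$, which is surjective outside $Z$. By (F2) it is surjective at $t$. Hence $\im B(t)+\Pi(t)=\C^m$.\qed

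\begin{pro}\label{torsion}
The line bundle $K^{\otimes2(m-r)}$ is trivial on $R$.
\end{pro}
{\it Proof.} By Lemma \ref{trans} we have $Z_1=Y_{0,1}$. The variety $N_{0,1}$ is the bundle over $\Sigma_{r-1}$ whose fibre at $[c]$ consists of the hyperplanes in $\C^m/\im c$. It has the same dimension as $Z_1$, so the injective morphism $f_{0,1}$ is an open immersion by (F1). It commutes with the projections to $\Sigma_{r-1}$ and therefore identifies the relative tangent bundles. With $L=\im B$ this gives
\[\Hom(K,\C^m/\Pi)\cong\Hom(L/\im c,\C^m/L)\]
on $Z_1$. By Lemma \ref{trans} we have $\C^m/\im c=K\oplus L/\im c$. Hence $L/\im c\cong\C^m/\Pi$ and $\C^m/L\cong K$, so that
\[\Hom(K,\C^m/\Pi)\cong\Hom(\C^m/\Pi,K).\]
On $R$ the bundle $\C^m/\Pi=\C^m/\Pi_0$ is trivial of rank $m-r$. Taking determinants gives the claim.\qed

\begin{pro}\label{free}
The line bundle $K$ has infinite order in $\Pic(R)$.
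\end{pro}
{\it Proof.} Let $P\cong\PP^{r-1}$ be the space of hyperplanes $W\subset\Pi_0$. Let $\tilde R\to P$ be the projective bundle with fibres $\PP(\Hom(\C^m,W))$. Its Picard group is freely generated by the pull-back of $\mathcal{O}_P(1)=\Pi_0/W$ and by the relative hyperplane bundle $\mathcal{O}_{\tilde R}(1)$.

The points of rank $r-1$ in $\PP(\Hom(\C^m,\Pi_0))$ form an open subset of $\tilde R$, by taking $W=\im c$. Its complement has codimension $m-r+2\geq2$. By Corollary \ref{chart}, we obtain $R$ from this subset by removing the zeros of a non-zero linear form $l$ on $\Hom(\C^m,\Pi_0)$. We view $l$ as a section of $\mathcal{O}_{\tilde R}(1)$ and claim that its divisor is prime.

This divisor is a hyperplane in the general fibre. So it has exactly one component dominating $P$, and that component has multiplicity one. Any further component would be the preimage of a divisor in $P$. But $l$ vanishes on $\Hom(\C^m,W)$ for at most one $W$, since two distinct hyperplanes span $\Pi_0$. A point is not a divisor in $P$ because $r\geq3$. This proves the claim.

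It follows that $\Pic(R)=\Pic(\tilde R)/\mathbb{Z}\,\mathcal{O}_{\tilde R}(1)$ is infinite cyclic. It is generated by the restriction of $\Pi_0/W$, which is $K$.\qed

Propositions \ref{torsion} and \ref{free} contradict each other. This proves Theorem \ref{main}.

\section{Normal forms for semi-thin dimension vectors}
\noindent In this section $k$ is an arbitrary field. We delete the vertices with $\alpha_\nu=0$. We call a vertex thin if $\alpha_\nu=1$ and thick otherwise, and we call $\alpha$ semi-thin if every arrow has a thin end. The root of Section \ref{neg} is semi-thin. The reduction below is in the spirit of Belitskii's algorithm, see \cite{ser}, but in our situation it can be written down in closed form.

\subsection{Systems of vectors and linear forms}
\noindent At a thick vertex a representation consists of a vector space $V$ with vectors $v_1,\ldots,v_a$ and linear forms $f_1,\ldots,f_b$. We call such a system reduced if $\bigcap_l\ker f_l$ is contained in the span of the $v_j$. After choosing a basis of $V$, it is given by the matrix $A$ with columns $v_j$ and the matrix $B$ with rows $f_l$.

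\begin{defi}
A type is a set $E$ of pairs $e=(i_e,o_e)\neq(\infty,\infty)$ with $i_e\in\{1,\ldots,a,\infty\}$ and $o_e\in\{1,\ldots,b,\infty\}$, such that the finite $i_e$ are pairwise distinct and the finite $o_e$ are pairwise distinct. We write $e\prec e'$ if $e\neq e'$, $i_e\leq i_{e'}$ and $o_e\geq o_{e'}$. A system on $V=k^E$ is a normal form of type $E$ if the following holds:
\begin{enumerate}
\item[(N1)] We have $A_{e,j}=0$ for $j<i_e$ and $B_{l,e}=0$ for $l<o_e$. The pivots, i.e.\ the entries $A_{e,i_e}$ for $i_e<\infty$ and $B_{o_e,e}$ for $o_e<\infty$, are non-zero.
\item[(N2)] Let $e\prec e'$. If $i_{e'}<\infty$, then $A_{e,i_{e'}}=0$. If $i_{e'}=\infty$ and $o_e<\infty$, then $B_{o_e,e'}=0$.
\end{enumerate}
\end{defi}

Both conditions are preserved when rows and columns are rescaled.

\begin{lem}\label{nf}
Every reduced system is isomorphic to a normal form, and its type is uniquely determined. An isomorphism between two normal forms is a product $tg$, where $t$ is diagonal and $g$ is a unipotent automorphism of the first one.
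\end{lem}
{\it Proof.} Consider the flags $F_j=\langle v_1,\ldots,v_j\rangle$ and $G_l=\ker f_1\cap\ldots\cap\ker f_l$. Condition (N1) says precisely that
\[F_j=\langle e\mid i_e\leq j\rangle\quad\text{and}\quad G_l=\langle e\mid o_e>l\rangle.\]
Any two flags have a common adapted basis. All steps of our flags have dimension at most one, and $G_b\subseteq F_a$. So such a basis is labelled by a type $E$, which records the relative position of the flags. The stabiliser of both flags is the semidirect product of the diagonal torus with the group $U$ of unipotent matrices $g$ whose off-diagonal entries $g_{e,e'}$ vanish unless $e\prec e'$. It remains to show that each $U$-orbit of pairs satisfying (N1) contains exactly one pair satisfying (N2).

Let $E_0=\{e\mid i_e<\infty\}$. The rows of $A$ outside $E_0$ vanish, so $gA$ depends only on the block of $g$ indexed by $E_0\times E_0$. For $e\in E_0$, the conditions (N2) on the $e$-th row of $gA$ read
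\[A_{e,i_{e'}}+\sum_{e''\in E_0,\ e\prec e''}g_{e,e''}A_{e'',i_{e'}}=0\qquad(e'\in E_0,\ e\prec e').\]
The matrix of this linear system is triangular with pivots on the diagonal. Hence exactly one choice of the block gives the required form of $A$.

The remaining freedom is the subgroup of $U$ on which this block is the identity. It fixes $A$ and the columns of $B$ indexed by $E_0$. To each column $e'\notin E_0$ it adds an arbitrary linear combination of the columns $e$ with $o_e>o_{e'}$, independently for the different $e'$. The columns with $o_e=\infty$ are zero. The others, restricted to their pivot rows, form an invertible triangular matrix. So there is exactly one resulting column which vanishes in these rows, and this is the second half of (N2).\qed

\subsection{Admissible graphs}
\noindent Let $\alpha$ be semi-thin. At each thick vertex we order the incoming and the outgoing arrows. A pattern is a choice $E=(E_\nu)$ of a type with $\alpha_\nu$ elements at each thick vertex $\nu$. A point of $R_\alpha(Q)$ is a normal form of pattern $E$ if it is a normal form of type $E_\nu$ at each thick vertex.

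Let $\Gamma_E$ be the graph whose vertices are the basis vectors and whose edges are the matrix entries not required to vanish by (N1) and (N2). In particular, each arrow between thin vertices gives one edge. Let $P_E$ be the set of pivots. The normal forms of pattern $E$ are the assignments of scalars to the edges of $\Gamma_E$ which are non-zero on $P_E$. The support of a normal form is the subgraph consisting of all vertices and of the edges with non-zero scalar. The torus $T$ of diagonal base changes acts on the normal forms.

\begin{defi}
A subgraph of $\Gamma_E$ is admissible if it is connected and contains all vertices and all pivots.
\end{defi}

\begin{satz}\label{orbits}
Let $\alpha$ be semi-thin. The isomorphism classes of indecomposable representations of dimension $\alpha$ correspond bijectively to the pairs consisting of a pattern $E$ and a $T$-orbit of normal forms of pattern $E$ with admissible support. All these representations are absolutely indecomposable.
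\end{satz}
{\it Proof.} An indecomposable representation is reduced at every thick vertex, since otherwise a simple summand splits off. No arrow joins two thick vertices, so Lemma \ref{nf} can be applied at all of them independently. Thus every indecomposable is isomorphic to a normal form.

At the thin vertices an isomorphism between normal forms consists of scalars. These only rescale the $v_j$ and the $f_l$, which preserves (N1) and (N2). By Lemma \ref{nf} the two patterns agree, and the isomorphism is a product $tg$ of an element $t\in T$ and a unipotent automorphism $g$. In particular, isomorphic normal forms lie in one $T$-orbit.

If the support is not connected, the representation decomposes. If it is connected, only the scalars in $T$ fix the normal form. Then every automorphism is a scalar multiple of a unipotent one, and the same holds over the algebraic closure of $k$. A decomposition would give an automorphism with two distinct eigenvalues. Hence the representation is absolutely indecomposable.\qed

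\section{Applications}
\subsection{The conjecture of Kinser and Weist}
\noindent We return to the situation of Section \ref{neg}.

\begin{kor}\label{false}
Let $r\geq3$ and $m\geq2r+1$. Over $\C$, the indivisible root $(1,2m-r,1)$ of the acyclic quiver $Q(m)$ has no cellular normal form. In particular, Conjecture \ref{conj} is false for indivisible roots.
\end{kor}
{\it Proof.} By Lemma \ref{class} and (\ref{dim}) every cell has dimension at most $p$. Every point of the $p$-dimensional variety $\Sigma_r$ comes from an indecomposable. So a cellular normal form would contain a cell of dimension $p$, contradicting Theorem \ref{main}.\qed

\begin{bem}\label{readings}
\begin{enumerate}
\item The obstruction is not birational. Let $x=\binom{I_r}{P}$ with $P$ arbitrary, and let $y$ be an $r\times m$ matrix with $y_{1,1}=1$. On $V=\C^r\oplus\C^{m-r}\oplus\C^{m-r}$ put
\[A=\begin{pmatrix}y\\(0\;\;I_{m-r})\\0\end{pmatrix},\qquad B=\begin{pmatrix}x&0&\binom{0}{I_{m-r}}\end{pmatrix}.\]
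This is an affine subspace of dimension $p$ with $BA=xy$. Its general point is indecomposable, and it maps birationally to $\Sigma_r$.
\item The linearity of $Y$ was used only through the bound $\deg c\leq 2$. Hence Theorem \ref{main} also holds for all polynomial families $\mathbb{A}^p\to R_\alpha(Q(m))$ of pairwise non-isomorphic indecomposables which satisfy this bound.
\item One may instead allow polynomial families of any degree, but ask that the dimension of the orbits be constant on each cell, as it is for a geometric quotient. Then the root has no decomposition into finitely many cells either. The endomorphism ring of an indecomposable is $\C\oplus\Hom(V/\im A,\ker B)$, of dimension $1+(m-r+u)(m-r+w)$. This is minimal exactly for $u=w=0$. So $\Sigma_r$ would be a finite disjoint union of injective images of affine spaces, and its Euler characteristic would be positive. But $\Sigma_r$ is a bundle with fibre $PGL_r$ over a product of two Grassmannians, so its Euler characteristic is zero.
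\end{enumerate}
\end{bem}

\subsection{The Kac polynomial at one}
\noindent For a connected graph $\Gamma$ let $b_1(\Gamma)$ be its first Betti number.

\begin{satz}\label{kinser}
Let $Q$ be any quiver and let $\alpha$ be semi-thin. Then
\[a_\alpha(q)=\sum_E\ \sum_{\Gamma\subseteq\Gamma_E\ \mathrm{admissible}}(q-1)^{b_1(\Gamma)}.\]
Over every field there are at least $a_\alpha(1)$ isomorphism classes of indecomposable tree modules of dimension $\alpha$.
\end{satz}
{\it Proof.} The torus $T$ modulo scalars acts freely on the normal forms with a given admissible support $\Gamma$. Over $\mathbb{F}_q$ it therefore has $(q-1)^{b_1(\Gamma)}$ orbits there, and the formula follows from Theorem \ref{orbits}. Thus $a_\alpha(1)$ is the number of pairs consisting of a pattern and an admissible tree. Assigning the scalar $1$ to the edges of such a tree gives a tree module. By Theorem \ref{orbits} these modules are indecomposable and pairwise non-isomorphic.\qed

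This answers Kinser's question affirmatively for semi-thin dimension vectors, and in particular for the roots of Corollary \ref{false}.

\begin{bei}
Consider the four subspace quiver with $\alpha=(2;1,1,1,1)$. Admissible graphs occur only if the pivots are in the columns $1,2$ or in the columns $1,3$. In the first case $\Gamma_E$ is a cycle of length four with the two pivots attached, and it contributes $(q-1)+4$. In the second case $\Gamma_E$ is a tree. We recover $a_\alpha(q)=q+4$.
\end{bei}

\subsection{Cellular tree normal forms}
\noindent The cells exist as soon as the pivots form no cycle. The last step of the proof is the classical partition of connected subgraphs by spanning trees \cite{tut}, which is used for thin dimension vectors in \cite{amr}.

\begin{satz}\label{cells}
Let $\alpha$ be a semi-thin root. Assume that the underlying graph of $Q$ is a tree, or that every thick vertex is a sink or a source. Then $\alpha$ admits a cellular tree normal form over every field. The number of its cells of dimension $i$ is the coefficient of $q^i$ in $a_\alpha(q)$.
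\end{satz}
{\it Proof.} We first show that $P_E$ contains no cycle. Distinct pivots belong to distinct arrows of $Q$, which settles the first case. In the second case every pivot has an end at a thick vertex, and no other pivot meets that end.

Order the edges of $\Gamma_E$ with the pivots first. For an admissible tree $\mathcal{T}$, let $\mathrm{ext}(\mathcal{T})$ be the set of edges $\epsilon\notin\mathcal{T}$ which are maximal in the unique cycle of $\mathcal{T}\cup\{\epsilon\}$. Run through the edges of an admissible graph $\Gamma$ in increasing order, and keep those which do not close a cycle with the edges kept before. The result is an admissible tree, because $P_E$ contains no cycle. It equals $\mathcal{T}$ if and only if $\mathcal{T}\subseteq\Gamma\subseteq\mathcal{T}\cup\mathrm{ext}(\mathcal{T})$.

Let $Y_{E,\mathcal{T}}$ be the affine subspace with entries $1$ on $\mathcal{T}$, arbitrary entries on $\mathrm{ext}(\mathcal{T})$ and zeros elsewhere. It contains a tree module. Every $T$-orbit of normal forms of pattern $E$ with admissible support meets exactly one of these subspaces, and it does so in exactly one point. By Theorem \ref{orbits} the $Y_{E,\mathcal{T}}$ form a cellular tree normal form. Counting their points over $\mathbb{F}_q$ gives the last claim.\qed

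For $Q(m)$ the pivots do form cycles: two elements of $E_2$ with finite coordinates give a cycle of length four through the thin vertices. Corollary \ref{false} shows that the assumption of Theorem \ref{cells} cannot simply be dropped.

\subsection{Open questions}
\noindent One reading of Kac's conjecture is not decided by our results. It allows polynomial families of arbitrary degree along which the endomorphism ring may jump. In our proof the degree bound provides the factorisation of $c$ and shows that the fibres $Y_0$ are affine spaces. We do not know whether a family of higher degree can avoid the contradiction.

The root $(1,2m-r,1)$ is not a Schur root, and the jump of the endomorphism ring is essential in Section \ref{neg}. Does every indivisible Schur root admit a cellular normal form? Does every indivisible root of a quiver which is a tree?

Finally, Kinser's inequality remains open for general dimension vectors. Corollary \ref{false} shows that, even for indivisible roots, it cannot be deduced in general from a cellular tree normal form.

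\end{document}
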